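\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{axiom}{Axiom}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Preferences with Multiple Forecasts and Multiple Tastes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The members of a group may disagree both about what they will learn and about what they want. Nakamura and Yanagita (2025a) characterized unanimity, veto, and hierarchical rules for ranking menus of acts, assuming that all members share one utility function. We remove this assumption from all three characterizations. The main new axiom, branch independence, is the same for the three rules. Under the unanimity and veto rules, preferences reveal exactly which tastes are present and, for each taste, the closed convex hull of the forecasts paired with it. Under a hierarchical rule, they reveal a smallest set of taste--forecast pairs. The prize set is arbitrary. The unanimity theorem uses a boundedness axiom that makes the set of pairs compact; if compactness is not required, this axiom can be dropped precisely when the lottery space has countable dimension. We also show that indifference to ex-post randomization is redundant in all three original theorems.
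\end{abstract}

\section{Introduction}

The trustees of a pension scheme decide which funds are on offer, and each participant later picks a fund for herself. A university fixes a list of programs, and students enroll after learning something about the job market. In such problems, a collective decision maker (DM) ranks menus on behalf of members who will choose from them once information has arrived.

Nakamura and Yanagita (2025a), henceforth NY, axiomatized three ways of doing so when members disagree about the state and about the information they will receive. Their members, however, rank prizes in the same way and have the same attitude to risk. This leaves out one of the main reasons for offering a menu, namely that different people want different things.

The two kinds of disagreement cannot be treated separately. Suppose that Carol is cautious and expects to learn nothing before investing, whereas Dan tolerates risk and expects precise news. A safe fund together with a few highly specialized ones may suit them both. If their forecasts were exchanged, Dan would not know which specialized fund to buy, and he might ask for a broad equity fund instead. The list of tastes and the list of forecasts are the same in the two cases. What changes is who holds which forecast.

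Which rankings of menus can arise in such a group, and what do they reveal about its members? This paper answers both questions for each of the three rules.

\subsection{Results overview}

A \emph{type} is a pair $t=(u,\pi)$, where $u$ is a von Neumann--Morgenstern (vNM) function and $\pi\in\Delta(\Delta(\Omega))$ is an information structure. This type values a menu $F$ at
\begin{equation}\label{eq:b}
b_F(t)=\int_{\Delta(\Omega)}\Big[\max_{f\in F}\sum_{\omega\in\Omega}p(\omega)u(f(\omega))\Big]\pi(dp).
\end{equation}
We study three criteria, under which $F\succsim G$ means, respectively,
\[
\min_{t\in T}(b_F-b_G)(t)\ge0,\qquad
\max_{t\in T}(b_F-b_G)(t)\ge0,\qquad
\max_{T\in\mathbf T}\min_{t\in T}(b_F-b_G)(t)\ge0 .
\]
When all types have the same $u$, these are the Bewley, justifiable, and hierarchical multiple learning (BML, JML, and HML) preferences of NY's Theorems 1, 2, and 5. Our Theorems \ref{thm:B}, \ref{thm:J}, and \ref{thm:H} characterize them without that restriction.

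Simply deleting NY's axiom of completeness for lotteries does not work. The remaining axioms allow the DM to add up the utilities of different members, even when her ranking of acts shows no sign of this (Example \ref{ex:fail}). We exclude such comparisons with \emph{branch independence}. This axiom says that an approved change stays approved when its probability differs across branches of a menu, among which members sort themselves by taste. It yields a single separation result, from which all three representations follow.

We obtain three further results. First, menus identify the set of tastes itself, not only its convex hull, together with the forecasts attached to each taste (Theorem \ref{thm:comp}). Second, NY's axiom of indifference to ex-post randomization follows from their other axioms (Corollary \ref{cor:IR}). Third, we determine exactly the lottery spaces on which the unanimity theorem holds with no boundedness axiom (Theorem \ref{thm:dim}).

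\subsection{Related literature}

The closest paper is NY, whose framework, aggregation rules, and comparative notions we adopt. It builds on the subjective learning model of Dillenberger et al.\ (2014) and on de Oliveira et al.\ (2017). The corresponding rules over acts are due to Bewley (2002) and Lehrer and Teper (2011). Nakamura and Yanagita (2025b) study intermediate classes over acts, again with a single taste.

Multiple tastes over lotteries were analyzed by Dubra, Maccheroni, and Ok (2004), Heller (2012), and Hara, Ok, and Riella (2019). Multiple tastes and beliefs over acts were analyzed by Nau (2006), Ok, Ortoleva, and Riella (2012), Galaabaatar and Karni (2013), and Hara and Riella (2023), among others. These models contain no forecasts of information. Example \ref{ex:fail} shows that the direct menu analogue of Galaabaatar and Karni's dominance axiom does not suffice here. Kochov (2020) studies unanimity over menus of lotteries with several distributions over subjective states. Each of his evaluations averages over tastes, whereas each of ours has one taste.

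Several of our tools have precedents. The use of support functions to identify tastes comes from Dekel, Lipman, and Rustichini (2001). They also derive indifference to randomization from independence for continuous weak orders. Our derivation uses only finite menus and continuity in mixture weights, and it needs neither completeness nor transitivity. Our dominance axiom resembles a state-independence condition for random choice in Lu (2016). The relation $\succsim^*$ of Section \ref{sec:gen} is modeled on the unambiguous preference of Ghirardato, Maccheroni, and Marinacci (2004) and the transitive core of Nishimura (2018). The accompanying minimality statement parallels one for priors in Chandrasekher et al.\ (2022). The partition-of-unity step in our proof is familiar from Stone--Weierstrass theorems for modules.

Finally, our boundedness axiom is a version of the properness condition of Shapley and Baucells (1998). McCarthy, Mikkola, and Thomas (2021), building on Klee (1953), showed that countable dimension is the threshold for expected multi-utility representations under mixture continuity. Theorem \ref{thm:dim} finds the same threshold for representations by types.

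\subsection{Outline of the paper}

Section \ref{sec:model} sets up the model, and Section \ref{sec:rep} characterizes the unanimity and veto rules. Section \ref{sec:comp} treats comparative statics. Section \ref{sec:gen} covers hierarchical rules and noncompact sets of types. The proofs are in the appendices.

\section{Multi-Type Preferences}\label{sec:model}

\subsection{Framework}

The state space $\Omega$ is finite. The set $X$ of lotteries may be any nonempty convex subset of a real vector space. Acts are maps $f:\Omega\to X$, and $\FF$ is the set of \emph{menus}, that is, nonempty finite sets of acts. Lotteries are regarded as constant acts and acts as singleton menus. Acts are mixed state by state, and
\[
\alpha F+(1-\alpha)G=\{\alpha f+(1-\alpha)g:f\in F,\ g\in G\}.
\]
The primitive is a binary relation $\succsim$ on $\FF$, with asymmetric part $\succ$ and symmetric part $\sim$.

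A \emph{taste} is a nonconstant affine function $u:X\to\mathbb R$. We write $u\approx v$ if $v$ is a positive affine transformation of $u$. Tastes carry the topology of pointwise convergence, and $\Delta(\Delta(\Omega))$ carries the weak$^*$ topology. Types carry the product topology, in which each $b_F$ is continuous.

\subsection{Preferences with multiple types}

\begin{definition}
Let $T$ be a nonempty compact set of types. It is a \textbf{\emph{Bewley multiple type (BMT) representation}} of $\succsim$ if, for all $F,G\in\FF$,
\[
F\succsim G\iff\big[\,b_F(t)\ge b_G(t)\text{ for every }t\in T\,\big].
\]
It is a \textbf{\emph{justifiable multiple type (JMT) representation}} of $\succsim$ if, for all $F,G\in\FF$,
\[
F\succsim G\iff\big[\,b_F(t)\ge b_G(t)\text{ for some }t\in T\,\big].
\]
\end{definition}

BML and JML preferences are the cases $T=\{u\}\times\Pi$. Every finite group is covered, and its members need not agree on any strict ranking of lotteries.

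Rescaling a taste does not affect either rule. Neither does adding a mixture of forecasts that share a taste. We therefore summarize $T$ by the possibly empty sets
\[
\Pi_T(u)=\overline{\conv}\,\{\pi:(v,\pi)\in T\text{ for some }v\approx u\}.
\]
Adding a mixture of \emph{tastes}, in contrast, does have an effect.

\begin{example}[An intermediate taste]
There are three prizes $z_1,z_2,z_3$. Two members have the same forecast and the tastes $u_1=(3,0,2)$ and $u_2=(0,3,2)$. Add a third member with that forecast and the taste $\frac12u_1+\frac12u_2$. The unanimity ranking of acts is unchanged. But the first two members are indifferent between $\{z_1,z_2\}$ and $\{z_1,z_2,z_3\}$, while the third strictly prefers the larger menu.
\end{example}

\section{Representation Theorems}\label{sec:rep}

\subsection{BMT preferences}

We begin with three axioms taken from NY. Unless stated otherwise, axioms apply to all menus, acts, and lotteries.

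\begin{axiom}[Nontriviality]
$F\succ G$ for some menus $F$ and $G$.
\end{axiom}

\begin{axiom}[Continuity]
The weights $\alpha\in[0,1]$ for which $\alpha F+(1-\alpha)F'\succsim\alpha G+(1-\alpha)G'$ form a closed set.
\end{axiom}

\begin{axiom}[Independence]
For $\alpha\in(0,1)$, $F\succsim G$ if and only if $\alpha F+(1-\alpha)H\succsim\alpha G+(1-\alpha)H$.
\end{axiom}

To introduce the main axiom, consider a menu made of $n$ branches $\frac12G+\frac12x_i$. The branches differ only in the lottery $x_i$, so a member selects one by taste alone, whatever she learns. Now replace $G$ by $F$ with probability $\alpha_i$ in branch $i$. A member who prefers $F$ to $G$ cannot be harmed, since she can stay in her branch. Thus everyone who supports $F$ against $G$ also supports this change.

\begin{axiom}[Branch independence]
If $F\succsim G$, then for all $n\ge1$, $x_1,\dots,x_n\in X$, and $\alpha_1,\dots,\alpha_n\in[0,1]$,
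\[
\bigcup_{i=1}^n\Big(\tfrac12\big[\alpha_iF+(1-\alpha_i)G\big]+\tfrac12x_i\Big)\ \succsim\ \bigcup_{i=1}^n\Big(\tfrac12G+\tfrac12x_i\Big).
\]
\end{axiom}

A DM who offsets the losses of one taste with the gains of another may reject the change, because $\alpha_i$ can be large in the losers' branch and small in the winners' branch.

We call Axioms 1--4 the \textbf{basic axioms}. The next two axioms are standard; the second is due to Kreps (1979).

\begin{axiom}[Transitivity]
$F\succsim G$ and $G\succsim H$ imply $F\succsim H$.
\end{axiom}

\begin{axiom}[Preference for flexibility]
$F\supset G$ implies $F\succsim G$.
\end{axiom}

NY's dominance axiom refers to the DM's ranking of lotteries, which may now be silent on every pair of distinct lotteries. We use a condition that mentions no taste: an act adds nothing if each of its outcomes is already available for sure.

\begin{axiom}[Outcome dominance]
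If $g(\omega)\in F$ for every $\omega\in\Omega$, then $F\succsim F\cup\{g\}$.
\end{axiom}

The last axiom asks that some comparison survive all small perturbations by lotteries.

\begin{axiom}[Boundedness]
There are menus $F,G$ such that for all $x,y\in X$, some $\varepsilon\in(0,1)$ satisfies $(1-\varepsilon)F+\varepsilon x\succsim(1-\varepsilon)G+\varepsilon y$.
\end{axiom}

This requires no agreement about prizes. Members with opposite tastes can all strictly prefer choosing from a set of prizes to receiving one of them at random.

\begin{theorem}\label{thm:B}
A relation $\succsim$ on $\FF$ has a BMT representation if and only if it satisfies the basic axioms, transitivity, preference for flexibility, outcome dominance, and boundedness. If $X$ is finite dimensional, boundedness can be omitted.

Two nonempty compact sets $T,T'$ give the same BMT preference if and only if $\Pi_T(u)=\Pi_{T'}(u)$ for every taste $u$.
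\end{theorem}

\begin{remark}
NY's Theorem 1 is the special case in which $\succsim$ is complete on $X$. Their axioms imply ours. Outcome dominance holds because the best outcome of $g$ dominates $g$ in every state. Boundedness holds with any two strictly ranked lotteries. For branch independence, let $x_1$ be a best $x_i$. The left-hand menu contains its first branch, which is weakly preferred to $\frac12G+\frac12x_1$, which in turn state-wise dominates the right-hand menu. Finally, two inequivalent tastes strictly disagree about some pair of lotteries. So completeness on $X$ leaves a single taste $u$, and $(u,\Pi_T(u))$ is a BML representation.
\end{remark}

Branch independence cannot be dropped from Theorem \ref{thm:B}.

\begin{example}[Hidden comparisons across members]\label{ex:fail}
There are two states and two prizes, $-3$ and $3$. Identify a lottery with its mean, and let $u_\pm(x)=\pm x$. Let $\pi_0$ be no information and $\pi_1$ be full information, both with the uniform prior. Let $\succsim$ be the unanimity rule of
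\[
W_1(F)=b_F(u_+,\pi_0),\quad W_2(F)=b_F(u_-,\pi_0),\quad W_3(F)=b_F(u_+,\pi_1)+b_F(u_-,\pi_1).
\]
This relation satisfies every axiom of NY's Theorem 1 except completeness for lotteries. It also satisfies outcome dominance and boundedness. Since $W_3$ vanishes on singletons, acts are ranked by unanimity over two probability--utility pairs. Since information never hurts, the analogue of Galaabaatar and Karni's dominance axiom holds as well: if $F\succsim g(\omega)$ for all $g\in G$ and all $\omega$, then $F\succsim G$.

Now let
\[
F=\{(1,-1),(-1,1),(-1,-1)\},\qquad G=\{(0,-2),(-2,0),(0,0)\}.
\]
Both menus have $(W_1,W_2,W_3)=(0,1,2)$, so $F\sim G$. Take $(x_1,\alpha_1)=(3,0)$ and $(x_2,\alpha_2)=(-3,1)$. Taste $u_+$ always uses the first branch and taste $u_-$ the second. The change therefore alters $W_3$ by $\frac12[b_F(u_-,\pi_1)-b_G(u_-,\pi_1)]=-\frac12$. Branch independence fails, and $\succsim$ is not the unanimity rule of any set of types.
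\end{example}

\subsection{JMT preferences}

The veto rule is complete but need not be transitive. We keep two of NY's axioms for it.

\begin{axiom}[Completeness]
$F\succsim G$ or $G\succsim F$.
\end{axiom}

\begin{axiom}[Favorable mixing monotonicity]
If $F\succ G$ and $F'\succ G'$, then $\alpha F+(1-\alpha)F'\succ\alpha G+(1-\alpha)G'$ for all $\alpha\in[0,1]$.
\end{axiom}

Their unambiguous transitivity makes $\succsim$ transitive on lotteries, which is no longer appropriate. Say instead that $F$ \emph{covers} $G$ if each $g\in G$ either belongs to $F$ or satisfies $g(\omega)\in F$ for every $\omega$.

\begin{axiom}[Covering transitivity]
If $F$ covers $G$ and $G\succsim H$, then $F\succsim H$.
\end{axiom}

No boundedness axiom is needed for the veto rule, whatever the dimension of $X$.

\begin{theorem}\label{thm:J}
A relation $\succsim$ on $\FF$ has a JMT representation if and only if it satisfies the basic axioms, completeness, covering transitivity, and favorable mixing monotonicity.

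Two nonempty compact sets $T,T'$ give the same JMT preference if and only if $\Pi_T(u)=\Pi_{T'}(u)$ for every taste $u$.
\end{theorem}

\section{Comparing Rationality}\label{sec:comp}

Following NY, call $\succsim_1$ \emph{more decisive} than $\succsim_2$ if $F\succsim_2G$ always implies $F\succsim_1G$. Call it \emph{more strict-decisive} if $F\succ_2G$ always implies $F\succ_1G$. NY characterize these comparisons for two groups with one common taste. The next theorem applies to any two groups and implies the uniqueness statements above.

\begin{theorem}\label{thm:comp}
For nonempty compact sets of types $T_1$ and $T_2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Pi_{T_1}(u)\subset\Pi_{T_2}(u)$ for every taste $u$.
\item The BMT preference of $T_1$ is more decisive than that of $T_2$.
\item The JMT preference of $T_1$ is more strict-decisive than that of $T_2$.
\end{enumerate}
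\end{theorem}

Thus the comparison is made taste by taste. In particular, every taste of the more decisive group must itself occur in the other group.

\section{Generalizations}\label{sec:gen}

\subsection{Hierarchical rules}

We now drop both completeness and transitivity.

\begin{definition}
Let $T_0$ be a compact set of types. Let $\mathbf T$ be a nonempty collection of nonempty closed subsets of $T_0$ that is closed in the Vietoris topology. It is a \textbf{\emph{hierarchical multiple type (HMT) representation}} of $\succsim$ \emph{within} $T_0$ if, for all $F,G\in\FF$,
\[
F\succsim G\iff\max_{T\in\mathbf T}\min_{t\in T}\big(b_F(t)-b_G(t)\big)\ge0 .
\]
\end{definition}

The sets in $\mathbf T$ are coalitions whose support suffices for approval. The class includes BMT, JMT, and HML preferences, as well as majority voting in any finite group.

\begin{axiom}[Reflexivity]
$F\succsim F$.
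\end{axiom}

Without transitivity, boundedness is imposed on a derived relation. Write $F\succsim^*G$ if, for all $H,H'\in\FF$ and $\alpha\in(0,1)$,
\[
\alpha G+(1-\alpha)H\succsim H'\quad\Longrightarrow\quad\alpha F+(1-\alpha)H\succsim H'.
\]
That is, substituting $F$ for $G$ never turns an approval into a rejection.

\begin{theorem}\label{thm:H}
A relation $\succsim$ on $\FF$ has an HMT representation if and only if it satisfies the basic axioms, reflexivity, and covering transitivity, and $\succsim^*$ satisfies boundedness. If $X$ is finite dimensional, the last condition can be omitted.

In this case $\succsim^*$ has a BMT representation $T^*$ such that $\succsim$ has an HMT representation within $T^*$. If $\succsim$ also has one within $T_0$, then $\Pi_{T^*}(u)\subset\Pi_{T_0}(u)$ for every taste $u$.
\end{theorem}

The collection $\mathbf T$ need not be unique, but the theorem identifies the smallest population that can account for $\succsim$.

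NY assume in each of their characterizations that $F\sim\sum_i\beta_iF$ for all probability weights $(\beta_i)$. We have not used this axiom, and it is not needed with a common taste either.

\begin{corollary}\label{cor:IR}
In each of Theorems 1, 2, and 5 of NY, indifference to ex-post randomization is implied by the other axioms.
\end{corollary}

\subsection{Noncompact sets of types}

Boundedness is necessary for a compact representation. One may ask whether it can be deleted once compactness is given up. Call $\succsim$ a \emph{coalition rule} if there is a nonempty collection $\mathbf T$ of nonempty sets of types, with no topological restriction, such that
\[
F\succsim G\iff\big[\,\text{for some }T\in\mathbf T,\ \ b_F(t)\ge b_G(t)\text{ for all }t\in T\,\big].
\]
Call it a \emph{unanimity rule} if $\mathbf T$ can be taken to have one element. Below, dimension means the algebraic dimension of the affine hull, and countable includes finite. For simple lotteries, $X$ has countable dimension exactly when the prize set is countable.

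\begin{theorem}\label{thm:dim}
\begin{enumerate}[(i)]
\item For any $X$, a relation satisfying nontriviality and continuity is a coalition rule if and only if it satisfies independence, branch independence, reflexivity, and covering transitivity.
\item If $X$ has countable dimension, a relation is a unanimity rule if and only if it satisfies the basic axioms, transitivity, preference for flexibility, and outcome dominance.
\item If $X$ has uncountable dimension, some relation satisfies the axioms in (ii) but is not a unanimity rule.
\end{enumerate}
\end{theorem}

\section*{Appendix A: Notation and Mathematical Results}

\subsection*{A.1 Mathematical preliminaries}

Translate $X$ so that $0\in X$. Let $V$ be its linear span and $V'$ the algebraic dual of $V$, with the topology of pointwise convergence. Subtracting $u(0)$ from $u$ is continuous and changes no comparison, so we regard tastes as nonzero elements of $V'$. Write $P=\Delta(\Omega)$.

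Let $\widehat\FF$ be the family of nonempty finite subsets of $V^\Omega$, with $F+G=\{f+g:f\in F,g\in G\}$ and $sF=\{sf:f\in F\}$. We often use the following fact.
\begin{quote}
(E) Given finitely many elements of $\widehat\FF$, there are $r>0$ and $z\in X$ such that $F\mapsto rF+z$ sends all of them to menus.
\end{quote}
Indeed, their outcomes lie in the span of some $x_1,\dots,x_k\in X$, and we may take $z$ in the relative interior of $\conv\{0,x_1,\dots,x_k\}$. In particular, every vector of $V$ is a positive multiple of some $x-y$ with $x,y\in X$.

For $F\in\widehat\FF$, define $\varphi_F:V'\times P\to\mathbb R$ by
\[
\varphi_F(u,p)=\max_{f\in F}\sum_\omega p(\omega)u(f(\omega)).
\]
Then $\varphi_{F+G}=\varphi_F+\varphi_G$, $\varphi_{sF}=s\varphi_F$ for $s\ge0$, and $\varphi_{F\cup G}=\max\{\varphi_F,\varphi_G\}$. Hence
\[
E=\{\varphi_F-\varphi_G:F,G\in\widehat\FF\}
\]
is a vector space closed under pointwise maxima. Its elements are positively homogeneous in $u$. By (E), any finitely many of them are, up to one positive factor, of the form $\varphi_F-\varphi_G$ with $F,G\in\FF$.

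For $t=(u,\pi)\in V'\times\Delta(P)$ put $\pr\varphi t=\int\varphi(u,p)\pi(dp)$, so that $b_F(t)=\pr{\varphi_F}t$. If $Z$ is the set of outcomes of $F$, then $|\varphi_F(u,p)-\varphi_F(v,p)|\le\max_{x\in Z}|u(x)-v(x)|$. Hence $\pr\varphi t$ is continuous in $t$.

A \emph{gauge} is a function $e(u)=\sum_{x\in Z}|u(x)|$ with $Z\subset V$ finite. Gauges belong to $E$, and each $\varphi\in E$ satisfies $|\varphi|\le2e$ for some gauge $e$.

The letter $Y$ denotes a nonzero finite-dimensional subspace of $V$, and $E_Y$ consists of the functions $\varphi_F-\varphi_G$ with $F,G\subset Y^\Omega$. These depend on $u$ only through $u|_Y$, and every linear functional on $Y$ extends to $V$. We fix an inner product on $Y$, identify $Y$ with its dual, and write $S_Y$ for the unit sphere. The gauge $e_Y\in E_Y$ of an orthonormal basis is at least $1$ on $S_Y$.

Finally, the nonempty closed subsets of a compact Hausdorff space form a compact space in the Vietoris topology. On it, $T\mapsto\min_Th$ is continuous whenever $h$ is continuous.

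\subsection*{A.2 Separating a type from a compact set}

\begin{proposition}\label{prop:sep}
Let $T$ be a nonempty compact set of types, and let $t_0=(v,\rho)$ be a type with $\rho\notin\Pi_T(v)$. Then some $\theta\in E$ satisfies $\pr\theta{t_0}<0<\pr\theta t$ for all $t\in T$.
\end{proposition}

\begin{proof}
The open sets $\{(u,\pi):u(x)\ne0\}$ cover $T\cup\{t_0\}$, so some gauge $e$ is positive on this compact set. Replacing each $u$ by $u/e(u)$ preserves compactness, the sets $\Pi_T(\cdot)$, and all signs. So assume that $e=1$ on $T\cup\{t_0\}$. Equivalent tastes in this set are then equal.

We first find $\theta_0\in E$ that is negative at $t_0$ and positive on $\{v\}\times\Pi_T(v)$. If $\Pi_T(v)$ is empty, take $\theta_0=-e$. Otherwise, weak$^*$ separation gives $h\in C(P)$ with $\int h\,d\rho\le-1$ and $\int h\,d\pi\ge1$ for all $\pi\in\Pi_T(v)$. The vector lattice $\{\theta(v,\cdot):\theta\in E\}$ contains all affine functions on $P$, since $v\neq0$. By the lattice Stone--Weierstrass theorem, it contains some $\theta_0(v,\cdot)$ within $\frac12$ of $h$.

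The compact set $T'=\{t\in T:\pr{\theta_0}t\le0\}$ contains no type with taste $v$. The functions $a_x(u)=|u(x)-v(x)e(u)|$, $x\in V$, belong to $E$ and vanish at $v$. At each point of $T'$ one of them is positive, so a finite sum $a$ of them is positive on $T'$. Then $\theta=\theta_0+Na$ works for large $N$.
\end{proof}

\section*{Appendix B: Preliminary Proofs}

Throughout this appendix, $\succsim$ satisfies the basic axioms, reflexivity, and covering transitivity. The axioms of Theorem \ref{thm:J} imply these, since completeness gives reflexivity. So do those of Theorems \ref{thm:B} and \ref{thm:dim}(ii). There, flexibility gives reflexivity. If $F$ covers $G$, adding the acts of $G$ one at a time gives $F\succsim F\cup G\succsim G$, and transitivity yields covering transitivity.

\begin{claim}\label{c:ext}
The relation $\succsim$ extends to $\widehat\FF$ so that reflexivity, covering transitivity, and the following properties hold.
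\begin{enumerate}[(a)]
\item For $s>0$, $F\succsim G$ if and only if $sF+H\succsim sG+H$.
\item If $F+s_nF'\succsim G+s_nG'$ for a sequence $s_n\downarrow0$, then $F\succsim G$.
\item If $F\succsim G$, $x_i\in V$, and $\alpha_i\in[0,1]$, then
$\bigcup_{i=1}^n(\alpha_iF+(1-\alpha_i)G+x_i)\succsim G+\{x_1,\dots,x_n\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $s>0$ and $h\in V^\Omega$ such that $sF+h$ and $sG+h$ are menus, and rank $F,G$ as these menus are ranked. Let $(s',h')$ be another choice. Translating $F$ and $G$ together, we may assume $0\in F$, so that $h$ and $h'$ are acts. Take $\alpha,\alpha'\in(0,\frac12]$ with $\alpha s=\alpha's'$. There are acts $k,k'$ on the segment from $h$ to $h'$ with
\[
\alpha h+(1-\alpha)k=\alpha'h'+(1-\alpha')k'=\tfrac12h+\tfrac12h'.
\]
Mixing the first pair of menus with $k$ and the second with $k'$ produces the same pair. By independence, the two choices give the same ranking.

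The map in (E) commutes with mixtures and unions, sends constants to constants, and preserves inclusion and covering. Hence each of the standing axioms passes to $\widehat\FF$. The extension is invariant under scaling by construction, so independence gives (a) and branch independence gives (c). For (b), divide by $1+s_n$ and apply continuity.
\end{proof}

\begin{claim}\label{c:conv}
If $G\subset\conv F$ and $G\succsim H$, then $F\succsim H$.
\end{claim}

\begin{proof}
Let $f,f'\in F$, $\beta\in(0,1)$, and $g=\beta f+(1-\beta)f'$. We first show that
\begin{equation}\label{eq:remove}
F\cup\{g\}\succsim H\quad\Longrightarrow\quad F\succsim H .
\end{equation}

Suppose that $\beta=m/n$ is rational. Let $L$ be the sum of $n-1$ copies of $F\cup\{g\}$. A sum of $n$ elements of $F\cup\{g\}$ either has a summand in $F$ or equals $ng=mf+(n-m)f'$. Therefore $(F\cup\{g\})+L=F+L$, and \eqref{eq:remove} follows from Claim \ref{c:ext}(a).

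For general $\beta$, take a rational $q\in(0,\beta)$. Put $s=\beta-q$ and $F_s=F+s\{0,f-f'\}$. Then $F_s\supset F$, and
\[
g=q\big(f+s(f-f')\big)+(1-q)\big(f'+s(f-f')\big)
\]
is a rational mixture of two elements of $F_s$. If $F\cup\{g\}\succsim H$, then $F_s\cup\{g\}\succsim H$ by covering transitivity, and $F_s\succsim H$ by the rational case. Letting $q\uparrow\beta$ and using Claim \ref{c:ext}(b) proves \eqref{eq:remove}.

Now let $G\subset\conv F$. Some finite $F'\supset G$ is obtained from $F$ by successively adding mixtures of two points already present. Covering transitivity gives $F'\succsim H$. Remove the added points in reverse order, using \eqref{eq:remove}.
\end{proof}

\begin{claim}\label{c:const}
Let $A\subset V$ be nonempty and finite. If $F+A^\Omega\succsim H$, then $F+A\succsim H$.
\end{claim}

\begin{proof}
The set $F+A^\Omega$ arises from $F+A$ by adding finitely many points $f+g$ with $f\in F$ and $g\in A^\Omega$. If $L\supset F+A$, then $L-f$ contains the constant acts in $A$, so it covers $(L-f)\cup\{g\}$. By covering transitivity and Claim \ref{c:ext}(a), $L\cup\{f+g\}\succsim H$ implies $L\succsim H$. Remove the added points one at a time.
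\end{proof}

\begin{claim}\label{c:mono}
If $F\succsim G$ and $\varphi_{F'}-\varphi_{G'}\ge\varphi_F-\varphi_G$, then $F'\succsim G'$.
\end{claim}

\begin{proof}
It suffices to prove that $\varphi_F\ge\varphi_G$ and $G\succsim H$ imply $F\succsim H$. The claim then follows by applying this to the triple $(F'+G,\,F+G',\,G+G')$ and using Claim \ref{c:ext}(a).

Take $Y$ with $F,G\subset Y^\Omega$. For $w\in Y^\Omega$, let $\sigma_F(w)=\max_{f\in F}\sum_\omega w_\omega\cdot f(\omega)$ be the support function. For nonempty finite $A\subset Y$, let $d_A=\sigma_{A^\Omega}-\sigma_A$. These functions are continuous and nonnegative, with $d_{A+A'}=d_A+d_{A'}$ and $d_{sA}=sd_A$ for $s>0$.

If $w_\omega=p(\omega)u$ for some $u\in Y$ and $p\in P$, then $\sigma_F(w)\ge\sigma_G(w)$ by hypothesis. For any other $w$, the triangle inequality is strict, and $A=\{w_\omega/\|w_\omega\|:w_\omega\ne0\}$ gives
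\[
d_A(w)\ge\sum_\omega\|w_\omega\|-\Big\|\sum_\omega w_\omega\Big\|>0 .
\]

Fix a finite $D\subset Y^\Omega$ with $\sigma_D>0$ on the unit sphere of $Y^\Omega$, and let $\varepsilon>0$. The points of this sphere where $\sigma_F+\varepsilon\sigma_D\le\sigma_G$ form a compact set, and at each of them some $d_A$ is positive. Adding finitely many such functions and scaling, we find one $A$ with $\sigma_F+\varepsilon\sigma_D+d_A\ge\sigma_G$ everywhere. Equivalently,
\[
G+A\subset\conv(F+\varepsilon D+A^\Omega).
\]
Since $G+A\succsim H+A$, Claims \ref{c:conv} and \ref{c:const} give $F+\varepsilon D+A\succsim H+A$. Cancel $A$ and let $\varepsilon\downarrow0$.
\end{proof}

Define
\[
K=\{\varphi_F-\varphi_G:F,G\in\widehat\FF,\ F\succsim G\},\qquad K^*=\{\theta\in E:\theta+K\subset K\}.
\]
By Claim \ref{c:mono}, $F\succsim G$ if and only if $\varphi_F-\varphi_G\in K$, and $K$ contains every element of $E$ that lies above an element of $K$. The set $K$ is a cone containing $0$, not necessarily convex, and $K\ne E$ by nontriviality. Claim \ref{c:ext}(b) says that
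\begin{equation}\label{eq:closed}
\varphi+s_n\psi\in K\text{ for a sequence }s_n\downarrow0\quad\Longrightarrow\quad\varphi\in K .
\end{equation}
The set $K^*$ is a convex cone contained in $K$. It contains every nonnegative element of $E$.

Let $\overline K_Y$ be the uniform closure of
\[
\{h\in C(S_Y\times P):h\ge\varphi\text{ on }S_Y\times P\text{ for some }\varphi\in K\cap E_Y\}.
\]
This is a cone, and it contains every continuous function lying above one of its elements. The next claim is where branch independence is used.

\begin{claim}\label{c:mult}
Let $\lambda:S_Y\to[0,\infty)$ be continuous.
\begin{enumerate}[(a)]
\item If $\psi\in E_Y$ restricts to an element of $\overline K_Y$, then $\psi\in K$.
\item $\lambda\overline K_Y\subset\overline K_Y$.
\item $\lambda\theta+\overline K_Y\subset\overline K_Y$ for all $\theta\in K^*\cap E_Y$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) For each $\varepsilon>0$, some $\varphi\in K\cap E_Y$ satisfies $\varphi\le\psi+\varepsilon e_Y$ on $S_Y\times P$, hence everywhere by homogeneity. So $\psi+\varepsilon e_Y\in K$, and \eqref{eq:closed} applies.

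(b) It suffices to show that $\lambda\varphi\in\overline K_Y$ when $\varphi\in K\cap E_Y$ and $\lambda\le1$. Let $m=\max_{S_Y\times P}|\varphi|$ and $\varepsilon>0$. Choose $\delta>0$ such that $\|u-v\|<\delta$ implies $|\lambda(u)-\lambda(v)|\le\varepsilon$. Choose $v_1,\dots,v_n\in S_Y$ such that every point of $S_Y$ is within $\delta/2$ of one of them, and choose $N$ with $3N\delta^2/8>2m$. Claim \ref{c:ext}(c), with $\alpha_i=\lambda(v_i)$ and $x_i=Nv_i$, shows that $K\cap E_Y$ contains
\[
\chi(u,p)=\max_i\big\{\lambda(v_i)\varphi(u,p)-Nr_i(u)\big\},\qquad\text{where } r_i(u)=\max_ju\cdot v_j-u\cdot v_i\ge0 .
\]
Fix $(u,p)\in S_Y\times P$, and recall that $u\cdot v_i=1-\frac12\|u-v_i\|^2$. For a nearest $v_i$ we have $r_i(u)=0$, so $\chi(u,p)\ge\lambda(u)\varphi(u,p)-\varepsilon m$. If $\|u-v_i\|<\delta$, the $i$th term is at most $\lambda(u)\varphi(u,p)+\varepsilon m$. If $\|u-v_i\|\ge\delta$, then $r_i(u)\ge3\delta^2/8$, and the $i$th term is less than $-m\le\lambda(u)\varphi(u,p)$. Thus $|\chi-\lambda\varphi|\le\varepsilon m$ on $S_Y\times P$.

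(c) The definition of $K^*$ gives $\theta+\overline K_Y\subset\overline K_Y$. If $\lambda>0$ and $h\in\overline K_Y$, then $\lambda\theta+h=\lambda(\theta+h/\lambda)\in\overline K_Y$ by two uses of (b). In general, replace $\lambda$ by $\lambda+\varepsilon$ and take the limit.
\end{proof}

\begin{claim}\label{c:local}
Let $\varphi,\psi\in E_Y$ with $\varphi\in K$ and $\psi\notin K$. There is $t\in V'\times\Delta(P)$ such that $\pr\varphi t\ge0>\pr\psi t$ and $\pr\theta t\ge0$ for all $\theta\in K^*\cap E_Y$.
\end{claim}

\begin{proof}
Suppose not, and fix $\varepsilon>0$. For $u\in S_Y$, consider the following subsets of $C(P)$:
\[
\{\theta(u,\cdot)+c\varphi(u,\cdot):\theta\in K^*\cap E_Y,\ c\ge0\}
\quad\text{and}\quad
\{h:h<\psi(u,\cdot)+\varepsilon\text{ on }P\}.
\]
The first is a convex cone and the second is open and convex. If they were disjoint, some nonzero signed measure $\pi$ would be nonnegative on the first and nonpositive on the second. The second set is closed under subtracting nonnegative functions, so $\pi$ would be positive and could be normalized to a probability. Then $\int\psi(u,\cdot)\,d\pi\le-\varepsilon$, and extending $u$ to $V$ would give the required $t$.

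So the sets meet: there are $\theta_u\in K^*\cap E_Y$ and $c_u\ge0$ with $\theta_u+c_u\varphi<\psi+\varepsilon$ on $\{u\}\times P$. Since $P$ is compact, this inequality holds on $O_u\times P$ for an open neighborhood $O_u$ of $u$ in $S_Y$. Take a finite subcover $(O_{u_j})$ and a continuous partition of unity $(\lambda_j)$ subordinate to it. On $S_Y\times P$,
\[
\psi+\varepsilon\ \ge\ \sum_j\lambda_j\theta_{u_j}+\Big(\sum_j\lambda_jc_{u_j}\Big)\varphi .
\]
The right side belongs to $\overline K_Y$ by Claim \ref{c:mult}(b) and (c). Hence $\psi+\varepsilon\in\overline K_Y$ for every $\varepsilon>0$, and $\psi\in\overline K_Y$. Claim \ref{c:mult}(a) gives $\psi\in K$, a contradiction.
\end{proof}

We next pass from $Y$ to $V$. Call a sequence of gauges $(e_n)$ \emph{dominating} if, for each $x\in V$, there are $n$ and $c>0$ with $ce_n+\varphi_x\in K^*$. A single gauge is dominating if the corresponding constant sequence is.

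\begin{claim}\label{c:global}
Suppose that a dominating sequence exists. If $\varphi\in K$ and $\psi\in E\setminus K$, there is a type $t$ such that $\pr\varphi t\ge0>\pr\psi t$ and $\pr\theta t\ge0$ for all $\theta\in K^*$.
\end{claim}

\begin{proof}
Using \eqref{eq:closed}, choose $\varepsilon_1,\varepsilon_2,\ldots>0$ recursively so that $\psi_n=\psi+\sum_{k\le n}\varepsilon_ke_k\notin K$ for all $n$. The pairs $i=(n,Y)$ with $\varphi,\psi,e_1,\dots,e_n\in E_Y$ form a directed set under the componentwise order. For each of them, Claim \ref{c:local} applied to $\varphi$ and $\psi_n$ gives some $t_i=(u_i,\pi_i)$. Since $\pr\psi{t_i}<0$, we can rescale $u_i$ so that $\pr\psi{t_i}=-1$. Then $e_k(u_i)\le1/\varepsilon_k$ for $k\le n$.

Fix $x\in V$, and take $k,c$ with $ce_k+\varphi_x\in K^*$. For all large $i$ we have $u_i(x)\ge-ce_k(u_i)\ge-c/\varepsilon_k$. Applying this also to $-x$ shows that $u_i(x)$ is eventually bounded. By Tychonoff's theorem, a subnet of $(t_i)$ converges in $[-\infty,\infty]^V\times\Delta(P)$ to some $t=(u,\pi)$. The function $u$ is finite, hence linear. Each $\theta\in K^*$ eventually lies in $E_Y$. By continuity, $\pr\theta t\ge0$, $\pr\varphi t\ge0$, and $\pr\psi t=-1$. In particular, $u\ne0$.
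\end{proof}

\begin{claim}\label{c:core}
For menus $F$ and $G$, $F\succsim^*G$ if and only if $\varphi_F-\varphi_G\in K^*$. If $\succsim^*$ satisfies boundedness, or if $X$ is finite dimensional, then a dominating gauge exists.
\end{claim}

\begin{proof}
Put $\theta=\varphi_F-\varphi_G$. If $\theta\in K^*$, then $\alpha\theta+K\subset K$ for all $\alpha>0$, which gives $F\succsim^*G$. Conversely, let $F\succsim^*G$ and $\varphi\in K$. Write $s\varphi=\varphi_L-\varphi_{L'}$ with $s>0$ and menus $L,L'$, and put $\alpha=s/(1+s)$. Since $\alpha G+(1-\alpha)L\succsim\alpha G+(1-\alpha)L'$, we get $\alpha F+(1-\alpha)L\succsim\alpha G+(1-\alpha)L'$. This says that $\alpha(\theta+\varphi)\in K$. So $\theta\in K^*$.

Let $F,G$ witness the boundedness of $\succsim^*$, and take a gauge with $2e\ge\varphi_F-\varphi_G$. For $x,y\in X$, some $\varepsilon\in(0,1)$ satisfies $2(1-\varepsilon)e+\varepsilon\varphi_{x-y}\in K^*$. Every vector is a positive multiple of some $x-y$, so $e$ is dominating. If $V$ is finite dimensional, then $ce_V+\varphi_x\ge0$ for large $c$, so $e_V$ is dominating.
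\end{proof}

\begin{claim}\label{c:T}
Let $e$ be a dominating gauge, and set
\[
T^*=\{t=(u,\pi)\in V'\times\Delta(P):e(u)=1,\ \pr\theta t\ge0\text{ for all }\theta\in K^*\}.
\]
Then $T^*$ is a nonempty compact set of types, and the following hold.
\begin{enumerate}[(a)]
\item If $\varphi\in K$ and $\psi\in E\setminus K$, some $t\in T^*$ satisfies $\pr\varphi t\ge0>\pr\psi t$.
\item $K^*=\{\theta\in E:\pr\theta t\ge0\text{ for all }t\in T^*\}$.
\end{enumerate}
\end{claim}

\begin{proof}
There are constants $c_x$ such that every $(u,\pi)$ that is nonnegative on $K^*$ satisfies $|u(x)|\le c_xe(u)$ for all $x\in V$. So $T^*$ is a closed subset of the compact space $\prod_x[-c_x,c_x]\times\Delta(P)$. The same inequality shows that the type in Claim \ref{c:global} has $e(u)>0$. Rescaling it proves (a). Since $0\in K\ne E$, it follows that $T^*$ is nonempty. Finally, if $\theta\notin K^*$, then $\theta+\varphi\notin K$ for some $\varphi\in K$, and (a) gives $t\in T^*$ with $\pr\theta t<0$. This proves (b).
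\end{proof}

\section*{Appendix C: Proofs of the Results in the Main Text}

\subsection*{C.1 Necessity of the axioms}

For each type $t$, the value $b_F(t)$ is affine in $F$, and $b_F(t)\ge b_G(t)$ whenever $F$ covers $G$. Every coalition rule therefore satisfies reflexivity, independence, covering transitivity, preference for flexibility, and outcome dominance.

For branch independence, let $t=(u,\pi)$ satisfy $b_F(t)\ge b_G(t)$, and let $i$ maximize $u(x_i)$. The right-hand menu is worth $\frac12b_G(t)+\frac12u(x_i)$. The $i$th branch of the left-hand menu is worth at least this much. So a coalition supporting $F$ against $G$ also supports the required comparison.

A unanimity rule is clearly transitive and continuous. It is nontrivial because $\{x,y\}\succ y$ whenever one of its tastes has $u(x)>u(y)$.

Now consider an HMT preference within $T_0$. This is a coalition rule, and the case includes BMT and JMT preferences. Continuity holds because $h\mapsto\max_{T\in\mathbf T}\min_Th$ is $1$-Lipschitz on $C(T_0)$. By compactness, there is a finite $A\subset X$ on which no taste in $T_0$ is constant. Let $\bar a$ be the uniform mixture of $A$. Then $b_A-b_{\bar a}$ has a positive minimum on $T_0$, so $A\succ\bar a$. Since $b_x-b_y$ is bounded on $T_0$, all types in $T_0$ prefer $(1-\varepsilon)A+\varepsilon x$ to $(1-\varepsilon)\bar a+\varepsilon y$ for small $\varepsilon$. A comparison that is unanimous on $T_0$ holds under both $\succsim$ and $\succsim^*$. So both relations satisfy boundedness.

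Finally, a JMT preference is complete, and $F\succ G$ holds exactly when $b_F>b_G$ throughout $T$. This gives favorable mixing monotonicity.

It remains to prove sufficiency in each theorem. Uniqueness in Theorems \ref{thm:B} and \ref{thm:J} follows from Theorem \ref{thm:comp}.

\subsection*{C.2 Proof of Theorem \ref{thm:B}}

If $F\succsim G$ and $F'\succsim G'$, then $\frac12F+\frac12F'\succsim\frac12G+\frac12F'\succsim\frac12G+\frac12G'$. By transitivity and (E), $K+K\subset K$, so $K^*=K$. By Claim \ref{c:core}, $\succsim^*$ equals $\succsim$ and a dominating gauge exists. Claim \ref{c:T}(b) then says that $T^*$ is a BMT representation. \qed

\subsection*{C.3 Proof of Theorem \ref{thm:J}}

Let $O=\{\theta\in E:-\theta\notin K\}$, which is nonempty and closed under positive scaling. By completeness, $F\succ G$ if and only if $\varphi_F-\varphi_G\in O$. By favorable mixing monotonicity and (E), $O+O\subset O$. By \eqref{eq:closed}, if $\theta\in O$ and $\psi\in E$, then $\theta+s\psi\in O$ for all small $s>0$.

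We have $O\subset K^*$. Otherwise, there would be $\theta\in O$ and $\varphi\in K$ with $-\theta-\varphi\in O$. Adding $\theta$ would give $-\varphi\in O$, contradicting $\varphi\in K$.

Fix $\theta\in O$ and a gauge with $2e\ge\theta$. For each $x\in V$, we have $\theta+s\varphi_x\in K^*$ for small $s>0$. So $e$ is dominating, and Claim \ref{c:T} applies.

If $\varphi\in K$, then Claim \ref{c:T}(a), with any $\psi\notin K$, gives $t\in T^*$ with $\pr\varphi t\ge0$. If $\varphi\notin K$, then $-\varphi-se\in O\subset K^*$ for some $s>0$, so $\pr\varphi t\le-s$ for all $t\in T^*$. Hence $T^*$ is a JMT representation. \qed

\subsection*{C.4 Proof of Theorem \ref{thm:comp}}

Assume (i). If $\theta\in E$ is nonnegative on $T_2$, then it is nonnegative on $\{u\}\times\Pi_{T_2}(u)$ for every $u$, by homogeneity, linearity, and continuity. So it is nonnegative on $T_1$, which proves (ii). If $\theta$ is positive on $T_2$, take a gauge $e$ that is positive on $T_1$. For small $\varepsilon>0$, the function $\theta-\varepsilon e$ is nonnegative on $T_2$, hence on $T_1$. So $\theta$ is positive on $T_1$, which proves (iii).

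If (i) fails, some $t_0=(v,\rho)\in T_1$ has $\rho\notin\Pi_{T_2}(v)$. Proposition \ref{prop:sep} and (E) give menus with $b_F>b_G$ on $T_2$ and $b_F(t_0)<b_G(t_0)$. Then both (ii) and (iii) fail. \qed

\subsection*{C.5 Proof of Theorem \ref{thm:H}}

Take $e$ and $T^*$ from Claims \ref{c:core} and \ref{c:T}. These claims show that $T^*$ is a BMT representation of $\succsim^*$. For $\varphi\in K$, let
\[
T_\varphi=\{t\in T^*:\pr\varphi t\ge0\}.
\]
This set is closed. By Claim \ref{c:T}(a), it is nonempty, and every $\psi\in E$ that is nonnegative on it belongs to $K$. Let $\mathbf T$ be the Vietoris closure of $\{T_\varphi:\varphi\in K\}$.

If $\psi\in K$, then $\psi$ is nonnegative on $T_\psi\in\mathbf T$. Conversely, suppose that $\psi$ is nonnegative on some $T\in\mathbf T$. For every $\varepsilon>0$ there is $\varphi\in K$ with $\min_{t\in T_\varphi}\pr\psi t>-\varepsilon$. Then $\psi+\varepsilon e\in K$, and \eqref{eq:closed} gives $\psi\in K$. So $\mathbf T$ is an HMT representation within $T^*$.

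If $\succsim$ has a representation within $T_0$, then unanimity on $T_0$ implies $\succsim^*$. Thus the BMT preference of $T^*$ is more decisive than that of $T_0$, and Theorem \ref{thm:comp} gives the last assertion. \qed

\subsection*{C.6 Proof of Corollary \ref{cor:IR}}

The proofs of Claim \ref{c:ext}(a), Claim \ref{c:ext}(b), and Claim \ref{c:conv} use only independence, continuity, and the implication
\[
F\supset G\ \text{ and }\ G\succsim H\quad\Longrightarrow\quad F\succsim H .
\]
All three of NY's theorems assume independence and continuity. In their Theorem 1, this implication and reflexivity follow from flexibility and transitivity. In their Theorems 2 and 5, reflexivity follows from completeness or is assumed. A menu then state-wise dominates each of its submenus, so the implication is a case of their unambiguous transitivity.

The menus $F$ and $\sum_i\beta_iF$ have the same convex hull. By reflexivity and Claim \ref{c:conv}, each is weakly preferred to the other. \qed

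\subsection*{C.7 Proof of Theorem \ref{thm:dim}}

(i) For $\varphi\in K$, let $T_\varphi$ now be the set of all types $t$ with $\pr\varphi t\ge0$. The pair given by Claim \ref{c:local} has $u\ne0$, so it is a type. Hence $T_\varphi$ is nonempty, and every $\psi\in E$ that is nonnegative on $T_\varphi$ lies in $K$. The collection $\{T_\varphi:\varphi\in K\}$ therefore represents $\succsim$.

(ii) As in C.2, $K^*=K$. Write $V$ as the union of a sequence of finite-dimensional subspaces $Y_n$. The sequence $(e_{Y_n})$ is dominating. By Claim \ref{c:global} with $\varphi=0$, the types that are nonnegative on $K$ form a nonempty set whose unanimity rule is $\succsim$.

(iii) We use a cone of the kind that goes back to Klee (1953). Take a basis $\{y_0\}\cup\{y_i:i\in I\}$ of $V$, with $I$ uncountable. Let $Q$ consist of the finite nonnegative combinations of the vectors
\[
q_J=y_0+\frac1{|J|^2}\sum_{i\in J}y_i,\qquad J\subset I\text{ nonempty and finite}.
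\]
Then $y_0\notin Q$. If $Y$ is spanned by $y_0$ and finitely many $y_i$, then $Q\cap Y$ is generated by the finitely many $q_J$ in $Y$, so it is closed.

Fix $\omega_0\in\Omega$, write $F(\omega_0)=\{f(\omega_0):f\in F\}$, and define
\[
F\succsim G\iff G(\omega_0)\subset\conv F(\omega_0)-Q .
\]
Consider menus with outcomes in such a space $Y$. By separation in $Y$, $F\succsim G$ holds exactly when $\max_{F(\omega_0)}u\ge\max_{G(\omega_0)}u$ for every taste $u$ that is nonnegative on $Q\cap Y$. On these menus, $\succsim$ is thus a unanimity rule of types who are certain of $\omega_0$. Each instance of an axiom in (ii), other than nontriviality, involves only menus with outcomes in one such $Y$. So these axioms hold. Choose $x,y\in X$ such that $x-y$ is a positive multiple of $y_0$. Then $x\not\succsim y$ and $\{x,y\}\succ x$, so nontriviality holds too.

Suppose that $\succsim$ were a unanimity rule, and let $u$ be any of its tastes. On lotteries, $x'\succsim y'$ means $x'-y'\in Q$, so $u\ge0$ on $Q$. Since $I$ is uncountable, there is $m\in\mathbb N$ with $u(y_i)\le m$ for infinitely many $i$. Taking $J$ among these indices gives $u(y_0)\ge-m/|J|$ for arbitrarily large $|J|$. Thus $u(y_0)\ge0$. As this holds for every taste of the rule, $x\succsim y$, a contradiction. \qed

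\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bewley, T. F. (2002). Knightian decision theory. Part I. \emph{Decisions in Economics and Finance} 25.

Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022). Dual-self representations of ambiguity preferences. \emph{Econometrica} 90.

de Oliveira, H., T. Denti, M. Mihm, and K. Ozbek (2017). Rationally inattentive preferences and hidden information costs. \emph{Theoretical Economics} 12.

Dekel, E., B. L. Lipman, and A. Rustichini (2001). Representing preferences with a unique subjective state space. \emph{Econometrica} 69.

Dillenberger, D., J. S. Lleras, P. Sadowski, and N. Takeoka (2014). A theory of subjective learning. \emph{Journal of Economic Theory} 153.

Dubra, J., F. Maccheroni, and E. A. Ok (2004). Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory} 115.

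Galaabaatar, T., and E. Karni (2013). Subjective expected utility with incomplete preferences. \emph{Econometrica} 81.

Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory} 118.

Hara, K., E. A. Ok, and G. Riella (2019). Coalitional expected multi-utility theory. \emph{Econometrica} 87.

Hara, K., and G. Riella (2023). Multiple tastes and beliefs with an infinite prize space. \emph{Economic Theory} 76.

Heller, Y. (2012). Justifiable choice. \emph{Games and Economic Behavior} 76.

Klee, V. L. (1953). Convex sets in linear spaces III. \emph{Duke Mathematical Journal} 20.

Kochov, A. (2020). Subjective states without the completeness axiom. Working paper.

Kreps, D. M. (1979). A representation theorem for ``preference for flexibility.'' \emph{Econometrica} 47.

Lu, J. (2016). Random choice and private information. \emph{Econometrica} 84.

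Lehrer, E., and R. Teper (2011). Justifiable preferences. \emph{Journal of Economic Theory} 146.

McCarthy, D., K. Mikkola, and T. Thomas (2021). Expected utility theory on mixture spaces without the completeness axiom. arXiv:2102.06898.

Nakamura, K., and S. Yanagita (2025a). Preferences with multiple forecasts. arXiv:2504.04368.

Nakamura, K., and S. Yanagita (2025b). Partially rational preferences under ambiguity. arXiv:2509.11660.

Nau, R. (2006). The shape of incomplete preferences. \emph{Annals of Statistics} 34.

Nishimura, H. (2018). The transitive core: Inference of welfare from nontransitive preference relations. \emph{Theoretical Economics} 13.

Ok, E. A., P. Ortoleva, and G. Riella (2012). Incomplete preferences under uncertainty: Indecisiveness in beliefs versus tastes. \emph{Econometrica} 80.

Shapley, L. S., and M. Baucells (1998). Multiperson utility. UCLA working paper.

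\endgroup
\end{document}
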